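\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator\rk{rank}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\mult{mult}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[A polynomial idempotent theorem]{A polynomial idempotent theorem for functions of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $f:\F_2^n\rightarrow\{0,1\}$ has Fourier algebra norm at most $M$ and has degree at most $d$ as a polynomial over $\F_2$.

We prove that the support of $f$ is a disjoint union of at most $(2M)^{O_d(1)}$ affine subspaces. This answers the question of Green and Sanders about polynomial bounds in the idempotent theorem in every fixed degree. It follows from an optimal bound of $O_d(\log 2M)$ on the parity decision tree depth of $f$, which remains true with the sign-rank of the matrix $f(x+y)$ in place of $M$.

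For unbounded degree we do not answer the question, but we show that $f$ is a signed sum of $(2M)^{O(d\log 2M)}$ indicators of affine subspaces.
\end{abstract}
\subjclass[2020]{Primary 43A25; Secondary 15A69, 68Q11.}
\keywords{Idempotent theorem, spectral norm, parity decision trees, log-rank conjecture.}
\maketitle

\section{Introduction}

In what follows $V$ is a finite-dimensional vector space, over $\F_2$ unless another field is named, and $V^*$ is its dual. Logarithms are to base $2$. For $\xi\in V^*$ put $\chi_\xi(x):=(-1)^{\xi(x)}$, and for $f:V\rightarrow\mathbb{R}$ put
\begin{equation*}
\widehat{f}(\xi):=\E_{x\in V}f(x)\chi_\xi(x)\quad\text{and}\quad\|f\|_A:=\sum_{\xi\in V^*}|\widehat{f}(\xi)|.
\end{equation*}
This \textbf{algebra norm} dominates $\|f\|_\infty$, is submultiplicative and translation invariant, and does not increase on restriction to an affine subspace. The \textbf{sparsity} of $f$ is the number of $\xi$ with $\widehat{f}(\xi)\neq0$. It is also the rank of the matrix $(f(x+y))_{x,y\in V}$.

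For integer-valued $f$ we write $L(f)$ for the least $L$ such that
\begin{equation*}
f=\pm1_{W_1}\pm\dots\pm1_{W_L}\text{ for some affine subspaces }W_1,\dots,W_L\subset V.
\end{equation*}
Each $1_{W_i}$ has algebra norm $1$, so $\|f\|_A\leq L(f)$. A converse is a quantitative form of Cohen's idempotent theorem \cite{cohen}. The first of these is due to Green and Sanders \cite{gs}, who bounded $L(f)$ by a doubly exponential function of $M$ for $\{0,1\}$-valued $f$ with $\|f\|_A\leq M$. They also raised the question of whether a polynomial in $M$ would do. Sanders \cite{s} reduced the bound to $\exp(M^{3+o(1)})$, and a bound of $\exp(O(M^4))$ is now available in all finite groups by work of Beke, Goh, Hatami, Jaffe and Naylor and of Carenini (see \cite[\S4]{bghjn}).

Much more is known when $f$ has small \textbf{degree}, by which we mean its degree as a polynomial function $V\rightarrow\F_2$. A \textbf{parity decision tree} computes $f(x)$ by adaptively asking for the values of linear forms at $x$, and $D(f)$ denotes the least depth of such a tree. The leaves partition $V$ into affine subspaces on which $f$ is constant, and so
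\begin{equation}\label{leaves}
L(f)\leq2^{D(f)}\text{ for all }f:V\rightarrow\{0,1\}.
\end{equation}

\begin{thm}[Tsang, Wong, Xie and Zhang {\cite{twxz}}]\label{old}
Suppose that $d\geq3$, $M\geq1$, and $f:V\rightarrow\{0,1\}$ has degree at most $d$ and $\|f\|_A\leq M$. Then $D(f)=O(2^{d^2/2}(\log3M)^{d-2})$.
\end{thm}

In view of (\ref{leaves}) this gives a polynomial bound on $L(f)$ for cubics, and a quasi-polynomial one in each fixed degree from $4$ onwards. As far as we know these have remained the best bounds. Our main result is that the power of the logarithm can always be taken to be $1$.

\begin{thm}\label{main}
Suppose that $d\geq2$, and put $C_d:=4^{d-1}(d-2)!$. If $f:V\rightarrow\{0,1\}$ has degree at most $d$ and $\|f\|_A\leq M$, then
\begin{equation*}
D(f)\leq1+C_d\log(2M+1).
\end{equation*}
In particular, the support of $f$ is a disjoint union of at most $2(2M+1)^{C_d}$ affine subspaces.
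\end{thm}

Since $\|f\|_A\leq2^{D(f)}$, this determines $1+D(f)$ up to a factor depending only on $d$. That factor must grow with $d$, because the indicator of a point of $\F_2^d$ has norm $1$ and depth $d$.

We shall obtain Theorem \ref{main} from a stronger statement, Theorem \ref{refined}, in which only the signs of $1-2f$ matter. To describe what this gives, recall that the log-rank conjecture for XOR functions asserts that if $f:V\rightarrow\{0,1\}$ has sparsity $s$, then two players holding $x$ and $y$ can compute $f(x+y)$ by exchanging $(\log 2s)^{O(1)}$ bits. They need at least $\log s$ bits, and $2D(f)$ bits suffice. Theorem \ref{refined} shows that in each fixed degree the cost is within a constant factor of the logarithm of the rank, and even of the sign-rank. A bound linear in $\log s$ was known for quantum protocols, by a theorem of Zhang \cite{z} which has a better dependence on $d$. Since $\|f\|_A\leq\sqrt{s}$, Theorem \ref{main} also proves the conjecture for degrees up to $O(\log\log s/\log\log\log s)$, where Theorem \ref{old} covers bounded degree.

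When the degree is large the constant $C_d$ is expensive, and a different argument does better.

\begin{thm}\label{large}
Suppose that $M\geq1$ and $f:V\rightarrow\Z$ has $\|f\|_A\leq M$.
\begin{enumerate}[label=(\roman*)]
\item If $f$ has sparsity $s\geq1$, then $L(f)\leq(7M)^{3\log s+4}$.
\item If $f$ is $\{0,1\}$-valued and has degree at most $d$, where $d\geq 1$, then $L(f)\leq(7M)^{3d\log2M+4}$.
\end{enumerate}
\end{thm}

In particular every $\{0,1\}$-valued function of sparsity $s$ has $L(f)\leq(2s)^{O(\log2s)}$. By (\ref{leaves}) a quasi-polynomial bound of this kind would follow from $D(f)\leq(\log2s)^{O(1)}$, which is the log-rank conjecture for parity decision trees. Theorem \ref{large} gives it unconditionally, at the price of allowing signs. The analogous statement for signed sums of rectangles in a matrix of low rank is due to Hambardzumyan, Lovett and Shirley \cite{hls}.

As in \cite{twxz}, we prove Theorem \ref{main} by lowering the degree one step at a time, and we pass information from a function to its derivatives by multiplying translates. Quadratics are the base of this argument and are treated in \S\ref{sec.quad}. The new ingredient is a theorem about symmetric multilinear forms, which is proved and applied in \S\ref{sec.bounded}. Theorem \ref{large} is proved in \S\ref{sec.large}, which is independent of the two sections before it.

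We should be clear that the question of Green and Sanders, with an exponent independent of the degree, is not answered here. Since the degree of $f$ is at most $\log s$, replacing $C_d$ by a polynomial in $d$ would prove the log-rank conjecture for all XOR functions.

\section{The quadratic case}\label{sec.quad}

In this section we introduce the parameter which controls our decision trees, and check that it controls the rank of a quadratic. The arguments here are standard.

For $P:V\rightarrow\F_2$ define the \textbf{threshold weight} and the \textbf{sign-rank} by
\begin{align*}
w(P)&:=\min\{\|g\|_A:g:V\rightarrow\mathbb{R}\text{ and }(-1)^{P(x)}g(x)\geq1\text{ for all }x\in V\},\\
\sigma(P)&:=\min\{\rk R:R\in\mathbb{R}^{V\times V}\text{ and }(-1)^{P(x+y)}R_{x,y}>0\text{ for all }x,y\in V\},
\end{align*}
and put
\begin{equation*}
\mu(P):=\min\{w(P),\sigma(P)\}\geq1.
\end{equation*}
If $P$ is the reduction modulo $2$ of $f:V\rightarrow\{0,1\}$, then taking $g=1-2f$ gives
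\begin{equation}\label{compare}
\mu(P)\leq w(P)\leq2\|f\|_A+1.
\end{equation}
We need one tool for bounding sign-rank from below.

\begin{thm}[Forster {\cite{f}}]\label{forster}
Suppose that $S$ is an $N\times N$ matrix with entries in $\{-1,1\}$, and $R$ is a real matrix with $S_{x,y}R_{x,y}>0$ for all $x,y$. Then $\rk R\geq N/\|S\|$, where $\|S\|$ is the operator norm.
\end{thm}

For $h\in V$ write $\Delta_hP(x):=P(x+h)+P(x)$. Recall that $P$ has degree less than $k$ if and only if $\Delta_{h_1}\cdots\Delta_{h_k}P\equiv0$ for all $h_1,\dots,h_k\in V$. If $P$ has degree at most $k$, then
\begin{equation}\label{form}
T(h_1,\dots,h_k):=\Delta_{h_1}\cdots\Delta_{h_k}P(x)
\end{equation}
does not depend on $x$. It is a symmetric $k$-linear form, because $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$. We say that a $k$-linear form \textbf{vanishes on} a subspace $U$ if it is zero on $U^k$. If the form (\ref{form}) vanishes on $U$, then $P$ has degree less than $k$ on every coset of $U$.

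\begin{lem}\label{basic}
Suppose that $P:V\rightarrow\F_2$.
\begin{enumerate}[label=(\alph*)]
\item\label{res} If $U\leq V$, $a\in V$ and $P':U\rightarrow\F_2$ is given by $P'(u):=P(a+u)$, then $\mu(P')\leq\mu(P)$.
\item\label{der} $\mu(\Delta_hP)\leq\mu(P)^2$ for all $h\in V$.
\item\label{quad} If $P$ has degree at most $2$, then the bilinear form $B(h_1,h_2):=\Delta_{h_1}\Delta_{h_2}P$ has rank at most $2\log\mu(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ and $R$ attain the minima defining $w(P)$ and $\sigma(P)$. For \ref{res}, restrict $g$ to $a+U$ and $R$ to $(a+U)\times U$. For \ref{der}, use the function $g(x+h)g(x)$ and the matrix $(R_{x+h,y}R_{x,y})_{x,y}$. The first has norm at most $\|g\|_A^2$, and the second has rank at most $(\rk R)^2$.

For \ref{quad}, put $r:=\rk B$ and $F:=(-1)^P$. The function $\Delta_hP$ is affine, and it is constant only when $h$ is in the radical of $B$. Hence
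\begin{equation*}
|\widehat{F}(\xi)|^2=\E_h\chi_\xi(h)\E_x(-1)^{\Delta_hP(x)}\leq2^{-r}\text{ for all }\xi\in V^*.
\end{equation*}
By Parseval's theorem $1\leq\E_xF(x)g(x)\leq2^{-r/2}\|g\|_A$, and so $w(P)\geq2^{r/2}$. The matrix $(F(x+y))_{x,y}$ is symmetric with eigenvalues $|V|\widehat{F}(\xi)$, so Theorem \ref{forster} gives $\sigma(P)\geq2^{r/2}$ as well.
\end{proof}

This settles the quadratic case. By \ref{quad} we can learn the coset of the radical of $B$ containing $x$ with at most $2\log\mu(P)$ queries. On this coset $P$ is affine, and one more query determines $P(x)$.

In higher degree the lemma gives the following.

\begin{lem}\label{slices}
Suppose that $k\geq2$, $P:V\rightarrow\F_2$ has degree at most $k$, and $T$ is the form (\ref{form}). Then
\begin{equation*}
\rk T(\cdot,\cdot,h_3,\dots,h_k)\leq2^{k-1}\log\mu(P)\text{ for all }h_3,\dots,h_k\in V.
\end{equation*}
\end{lem}

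\begin{proof}
The function $Q:=\Delta_{h_3}\cdots\Delta_{h_k}P$ has degree at most $2$, and its bilinear form is the one displayed. By Lemma \ref{basic}\ref{der} we have $\mu(Q)\leq\mu(P)^{2^{k-2}}$. Now apply Lemma \ref{basic}\ref{quad} to $Q$.
\end{proof}

The radicals of these bilinear forms vary with $h_3,\dots,h_k$, and their intersection need not have comparable codimension. What we need instead is a single subspace on which $T$ vanishes, with codimension \emph{linear} in the rank bound. We find one in the next section.

\section{The bounded-degree case}\label{sec.bounded}

Most of this section is multilinear algebra over an arbitrary field $K$. The freedom to enlarge the field is important even though we only want the conclusion over $\F_2$.

Let $V$ be a finite-dimensional $K$-vector space and $k\geq2$. A \textbf{system of degree $k$} on $V$ is a linear space $\mathcal{T}$ of symmetric $k$-linear forms on $V$. We write $\rho(\mathcal{T})$ for the largest value of
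\begin{equation*}
\rk T(\cdot,\cdot,h_3,\dots,h_k),
\end{equation*}
where $T\in\mathcal{T}\otimes K'$, $h_3,\dots,h_k\in V\otimes K'$, and $K'$ ranges over all field extensions of $K$. For a single form $T$ we write $\rho(T)$ for this quantity applied to the span of $T$. By symmetry it does not matter which two arguments are left free.

\begin{thm}\label{alg}
Suppose that $K$ is a field, $V$ is a finite-dimensional $K$-vector space, $k\geq2$, and $\mathcal{T}$ is a system of degree $k$ on $V$. Then there is a subspace $U\leq V$ with
\begin{equation*}
\codim U\leq(k-1)!\,\rho(\mathcal{T})
\end{equation*}
on which every element of $\mathcal{T}$ vanishes.
\end{thm}

Working with systems rather than single forms is what allows an induction in which the codimensions add. Before giving the proof we collect three lemmas.

\subsection*{Forms of maximal rank}
The first is the observation behind the work of Flanders \cite{fl} on spaces of matrices of bounded rank. Related arguments at points of maximal rank were used by Cohen and Moshkovitz \cite{cm} to compare partition rank with analytic rank.

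\begin{lem}\label{tangent}
Suppose that $A$ and $B$ are symmetric bilinear forms over a field $K$, $\tau$ is an indeterminate, and $\rk(A+\tau B)\leq\rk A$ over $K(\tau)$. Then $B$ vanishes on the radical of $A$.
\end{lem}

\begin{proof}
Put $r:=\rk A$ and choose vectors $a_1,\dots,a_r,b_1,\dots,b_r$ with $\delta:=\det(A(a_i,b_j))_{i,j}\neq0$. Let $u,u'$ be in the radical of $A$, and consider the matrix of $A+\tau B$ with rows $a_1,\dots,a_r,u$ and columns $b_1,\dots,b_r,u'$. Every entry in its last row and its last column is a multiple of $\tau$, so its determinant is congruent to $\tau\delta B(u,u')$ modulo $\tau^2$. The determinant is $0$ by hypothesis, whence $B(u,u')=0$.
\end{proof}

\subsection*{Changing the field}
The second lemma lets us return from a rational function field at no cost.

\begin{lem}\label{descend}
Suppose that $\mathcal{T}$ is a system on a $K$-vector space $V$, and $K'=K(t_1,\dots,t_N)$ is a purely transcendental extension. If every element of $\mathcal{T}$ vanishes on a $K'$-subspace $U'\leq V\otimes K'$, then every element of $\mathcal{T}$ vanishes on a $K$-subspace $U\leq V$ with $\dim_KU=\dim_{K'}U'$.
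\end{lem}

\begin{proof}
By removing one indeterminate at a time we may suppose that $K'=K(t)$. The module $\Lambda:=U'\cap(V\otimes K[t])$ has rank $\dim U'$, and the quotient of $V\otimes K[t]$ by it is torsion-free. Since $K[t]$ is a principal ideal domain, $\Lambda$ is a direct summand. Its image $U$ under $t\mapsto0$ therefore has dimension $\dim U'$. The identities $T(u_1(t),\dots,u_k(t))=0$ for $u_1,\dots,u_k\in\Lambda$ remain true at $t=0$.
\end{proof}

The third bounds $\rho$ using only the points over $\F_2$, which are the ones Lemma \ref{slices} knows about. For this we use the Schwartz--Zippel lemma with multiplicities. Here $\mult(Q,a)$ is the least degree of a monomial appearing in $Q(a+y)$.

\begin{thm}[Dvir, Kopparty, Saraf and Sudan {\cite{dkss}}]\label{sz}
Suppose that $K$ is a field, $S\subset K$ is finite, and $Q\in K[y_1,\dots,y_n]$ is non-zero. Then $\sum_{a\in S^n}\mult(Q,a)\leq|S|^{n-1}\deg Q$.
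\end{thm}

\begin{lem}\label{generic}
Suppose that $k\geq2$ and $T$ is a symmetric $k$-linear form on an $\F_2$-vector space $V$ with $\rk T(\cdot,\cdot,h_3,\dots,h_k)\leq r$ for all $h_3,\dots,h_k\in V$. Then $\rho(T)\leq2^{k-2}r$.
\end{lem}

\begin{proof}
Fix an extension $K$ of $\F_2$. We first show that if $A_1,\dots,A_n$ are matrices over $K$ all of whose $\F_2$-linear combinations have rank at most $r'$, then all of their $K$-linear combinations have rank at most $2r'$.

Suppose that some $K$-linear combination has rank $m>r'$. Then $\sum_iy_iA_i$ has an $m\times m$ submatrix whose determinant $Q(y)$ is a non-zero polynomial of degree $m$. At each $a\in\F_2^n$ this submatrix has rank at most $r'$, so after invertible row operations over $K$ at least $m-r'$ of its rows vanish at $a$. Hence $\mult(Q,a)\geq m-r'$. Theorem \ref{sz} with $S=\F_2$ gives $2^n(m-r')\leq2^{n-1}m$, that is $m\leq2r'$.

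Now let $r_j$ be the largest rank of $T(\cdot,\cdot,h_3,\dots,h_k)$ when the first $j$ of the vectors $h_3,\dots,h_k$ range over $V\otimes K$ and the others over $V$. Then $r_0\leq r$. Fixing all of the vectors except the $(j+1)$st, and applying what we have just shown, gives $r_{j+1}\leq2r_j$. Hence $r_{k-2}\leq2^{k-2}r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We use induction on $k$, for all fields at once. Put $\rho:=\rho(\mathcal{T})$.

The minors of $T(\cdot,\cdot,h_3,\dots,h_k)$ are polynomials over $K$ in the coordinates of $T\in\mathcal{T}$ and of $h_3,\dots,h_k$. Some minor of size $\rho$ is not the zero polynomial, so the rank $\rho$ is attained when these coordinates are taken to be independent indeterminates. Passing to the field they generate does not change $\rho$, and by Lemma \ref{descend} it is enough to find $U$ over that field. We may therefore suppose that there are $T_0\in\mathcal{T}$ and $h_3,\dots,h_k\in V$ with
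\begin{equation}\label{base}
\rk T_0(\cdot,\cdot,h_3,\dots,h_k)=\rho.
\end{equation}

For $J\subset\{3,\dots,k\}$ and $c\in V$, define a symmetric $(|J|+1)$-linear form by
\begin{equation*}
S_{J,c}(v,(v_j)_{j\in J}):=T_0(c,v,y_3,\dots,y_k),\text{ where }y_j:=\begin{cases}v_j&\text{if }j\in J,\\h_j&\text{if }j\notin J.\end{cases}
\end{equation*}
We claim that for each $J$ there is a subspace $U_J\leq V$ with $\codim U_J\leq|J|!\,\rho$ on which $S_{J,c}$ vanishes for every $c\in V$.

If $J=\emptyset$, take the radical of the form in (\ref{base}). (When $k=2$ this is the only case, which starts the induction.) Otherwise, since $S_{J,c}$ is linear in $c$, the set $\mathcal{S}_J:=\{S_{J,c}:c\in V\}$ is a system of degree $|J|+1$, and $2\leq|J|+1\leq k-1$. Over any extension of $K$, fixing all but two arguments of an element of $\mathcal{S}_J$ amounts to fixing all but two arguments of $T_0$. As $T_0$ is symmetric, it follows that $\rho(\mathcal{S}_J)\leq\rho$, and the inductive hypothesis supplies $U_J$.

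Let $U:=\bigcap_JU_J$. Then
\begin{equation*}
\codim U\leq\sum_{i=0}^{k-2}\binom{k-2}{i}i!\,\rho\leq(k-1)\cdot(k-2)!\,\rho=(k-1)!\,\rho.
\end{equation*}
So far we have only used $T_0$. It remains to show that \emph{every} $T\in\mathcal{T}$ vanishes on $U$.

Fix $T\in\mathcal{T}$ and $u_1,\dots,u_k\in U$. Let $\varepsilon$ be an indeterminate, and define symmetric bilinear forms over $K(\varepsilon)$ by
\begin{align*}
A&:=T_0(\cdot,\cdot,h_3+\varepsilon u_3,\dots,h_k+\varepsilon u_k),\\
B&:=T(\cdot,\cdot,h_3+\varepsilon u_3,\dots,h_k+\varepsilon u_k).
\end{align*}
These have the following properties.
\begin{enumerate}[label=(\Alph*)]
\item $U$ is contained in the radical of $A$. Indeed, for $c\in V$ and $u\in U$, multilinearity gives
\begin{equation*}
A(c,u)=\sum_{J\subset\{3,\dots,k\}}\varepsilon^{|J|}S_{J,c}(u,(u_j)_{j\in J})=0.
\end{equation*}
\item $\rk A\geq\rho$. Indeed, by (\ref{base}) some minor of $A$ of size $\rho$ is non-zero at $\varepsilon=0$.
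\item $\rk(A+\tau B)\leq\rho$ over $K(\varepsilon,\tau)$. This holds by the definition of $\rho$, because $T_0+\tau T\in\mathcal{T}\otimes K(\varepsilon,\tau)$.
\end{enumerate}
By Lemma \ref{tangent} we conclude that
\begin{equation*}
T(u_1,u_2,h_3+\varepsilon u_3,\dots,h_k+\varepsilon u_k)=B(u_1,u_2)=0.
\end{equation*}
The left hand side is a polynomial in $\varepsilon$, and its coefficient of $\varepsilon^{k-2}$ is $T(u_1,\dots,u_k)$. Hence $T$ vanishes on $U$, and the induction is complete.
\end{proof}

We can now build the decision trees.

\begin{thm}\label{refined}
Suppose that $d\geq2$ and $P:V\rightarrow\F_2$ has degree at most $d$. Then
\begin{equation*}
D(P)\leq1+C_d\log\min\{w(P),\sigma(P)\}.
\end{equation*}
\end{thm}

\begin{proof}
Suppose that $2\leq k\leq d$, that $P'$ is a function of degree at most $k$ with $\mu(P')\leq\mu(P)$, and that $T$ is its $k$-linear form (\ref{form}). By Lemmas \ref{slices} and \ref{generic},
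\begin{equation*}
\rho(T)\leq2^{2k-3}\log\mu(P).
\end{equation*}
There is a subspace $U$ of codimension at most $(k-2)!\,\rho(T)$ on which $T$ vanishes. For $k=2$ take the radical of $T$. For $k\geq3$ apply Theorem \ref{alg} to the system of all forms $T(c,\cdot,\dots,\cdot)$, which has degree $k-1$ and has $\rho$ at most $\rho(T)$.

With $\codim U$ queries we learn which coset of $U$ contains the input. The restriction of $P'$ to that coset has degree at most $k-1$, and by Lemma \ref{basic}\ref{res} its value of $\mu$ is still at most $\mu(P)$.

Starting from $P'=P$, we do this for $k=d,d-1,\dots,2$ in turn. We are left with an affine function, which takes one more query. The number of queries is at most
\begin{equation*}
1+\sum_{k=2}^d(k-2)!\,2^{2k-3}\log\mu(P)\leq1+(d-2)!\,\frac{4^d}{6}\log\mu(P)\leq1+C_d\log\mu(P).\qedhere
\end{equation*}
\end{proof}

Theorem \ref{main} follows from Theorem \ref{refined} and (\ref{compare}), since the support of $f$ is the disjoint union of the leaves on which $f=1$.

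In the other direction, a tree of depth $D$ writes $(-1)^P$ as a signed sum of at most $2^D$ indicators of affine subspaces of codimension at most $D$. Thus $(-1)^P$ has algebra norm at most $2^D$ and sparsity at most $4^D$, and so $w(P)\leq2^{D(P)}$ and $\sigma(P)\leq4^{D(P)}$. It follows that in each fixed degree the three quantities $1+D(P)$, $\log2w(P)$ and $\log2\sigma(P)$ agree up to constant factors.

\section{The case of large degree}\label{sec.large}

Here we use arithmetic information about the Fourier coefficients instead of decision trees. We shall prove the following theorem, and then deduce Theorem \ref{large} by bounding the denominators.

\begin{thm}\label{gran}
Suppose that $M\geq1$, $t\geq1$ is an integer, and $f:V\rightarrow\Z$ has $\|f\|_A\leq M$ and $\widehat{f}(\xi)\in2^{-t}\Z$ for all $\xi\in V^*$. Then $L(f)\leq(7M)^{3t+1}$.
\end{thm}

First we reduce the number of variables by sampling Fourier coefficients, in the manner of Bruck and Smolensky \cite{bs} and of Croot, {\L}aba and Sisask \cite{cls}.

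\begin{lem}\label{dim}
Under the hypotheses of Theorem \ref{gran}, $f$ is a function of at most
\begin{equation*}
N:=\lceil8M^2(t+\log M+4)\rceil
\end{equation*}
linear forms.
\end{lem}

\begin{proof}
We may suppose that $f\not\equiv0$. Choose $\xi_1,\dots,\xi_N$ independently, each equal to $\xi$ with probability $|\widehat{f}(\xi)|/\|f\|_A$, and put
\begin{equation*}
g:=\frac{\|f\|_A}{N}\sum_{i=1}^N\operatorname{sgn}(\widehat{f}(\xi_i))\chi_{\xi_i}.
\end{equation*}
For each $x$, $g(x)$ is an average of $N$ independent random variables in $[-M,M]$ with mean $f(x)$. By Hoeffding's inequality the probability that $|g(x)-f(x)|\geq\frac12$ is at most $2\exp(-N/8M^2)<2^{-t}/4M$. We can therefore fix the $\xi_i$ so that the set $E:=\{x:|g(x)-f(x)|\geq\frac12\}$ has density less than $2^{-t}/4M$.

Suppose that $\xi_i(h)=0$ for all $i$, and put $\phi(x):=f(x+h)-f(x)$. Since $g(x+h)=g(x)$ and $\phi$ is integer-valued, $\phi(x)=0$ unless $x\in E$ or $x+h\in E$. Since also $\|\phi\|_\infty\leq2M$, we have $\E_x|\phi(x)|<2^{-t}$. But the Fourier coefficients of $\phi$ lie in $2^{-t}\Z$, so they are all $0$. Hence $f(x+h)=f(x)$ for all such $h$, as required.
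\end{proof}

\begin{proof}[Proof of Theorem \ref{gran}]
The preimage of an affine subspace under a linear surjection is an affine subspace, and such a pull-back preserves the non-zero Fourier coefficients. By Lemma \ref{dim} we may therefore suppose that $V=\F_2^n$ with $n\leq N$.

Regard the coordinates $x_1,\dots,x_n$ as integers in $\{0,1\}$. For $S\subset\{1,\dots,n\}$ write $x^S:=\prod_{i\in S}x_i$ and $\chi_S:=\prod_{i\in S}(1-2x_i)$, and let $S_{<i}$ be the set of elements of $S$ less than $i$. Telescoping the product gives
\begin{equation*}
\chi_S=1-2\sum_{i\in S}x_i\chi_{S_{<i}}.
\end{equation*}
Applying this identity to the characters on its own right hand side, until it has been used $t$ times in all, we get
\begin{equation*}
\chi_S=\sum_{\substack{I\subset S\\|I|<t}}(-2)^{|I|}x^I+(-2)^t\sum_{\substack{I\subset S\\|I|=t}}x^I\chi_{S_{<\min I}}.
\end{equation*}
Multiply by $\widehat{f}(S)$ and sum over $S$. This gives $f=p+q$, where
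\begin{equation*}
p:=\sum_{|I|<t}\Big((-2)^{|I|}\sum_{S\supset I}\widehat{f}(S)\Big)x^I\quad\text{and}\quad q:=\sum_S(-2)^t\widehat{f}(S)\sum_{\substack{I\subset S\\|I|=t}}x^I\chi_{S_{<\min I}}.
\end{equation*}

The numbers $(-2)^t\widehat{f}(S)$ are integers, and each function $x^I\chi_{S_{<\min I}}$ is a signed sum of at most two indicators of affine subspaces. Hence $q$ is integer-valued and $L(q)\leq2^{t+1}M\binom{N}{t}$.

It follows that $p=f-q$ is integer-valued too. The coefficient of $x^I$ in a multilinear polynomial is an alternating sum of its values on $\{0,1\}^n$, so the coefficients of $p$ are integers. That of $x^I$ has size at most $2^{|I|}M$, and $x^I$ is the indicator of an affine subspace. Altogether
\begin{equation*}
L(f)\leq2^{t+1}M\sum_{j\leq t}\binom{N}{j}\leq2^{t+1}M\Big(\frac{eN}{t}\Big)^t.
\end{equation*}
Finally $N/t\leq9M^2(5+\log M)\leq54M^3$, and so $L(f)\leq2M(300M^3)^t\leq(7M)^{3t+1}$.
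\end{proof}

To bound $t$ we need McEliece's divisibility theorem for Reed--Muller codes.

\begin{thm}[McEliece {\cite{m}}]\label{mce}
Suppose that $m,d\geq1$ and $P:\F_2^m\rightarrow\F_2$ has degree at most $d$. Then the number of $x$ with $P(x)=1$ is divisible by $2^{\lceil m/d\rceil-1}$.
\end{thm}

For Boolean functions the first bound in the next lemma is due to Gopalan, O'Donnell, Servedio, Shpilka and Wimmer \cite{gossw}.

\begin{lem}\label{denom}
Suppose that $M\geq 1$ and $f:V\rightarrow\Z$ has $\|f\|_A\leq M$ and sparsity $s\geq1$. Let $t\geq0$ be the least integer such that $\widehat{f}$ takes values in $2^{-t}\Z$. Then $t\leq\log s$. If moreover $f$ is $\{0,1\}$-valued and has degree at most $d$, where $d\geq1$, then $t\leq1+d\log2M$.
\end{lem}

\begin{proof}
We may suppose that $t\geq1$, so that $\Xi:=\{\xi:2^t\widehat{f}(\xi)\text{ is odd}\}$ is non-empty. Note that $|\Xi|\leq\min\{s,2^tM\}$.

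While more than one element of $\Xi$ remains, choose $x\in V$ such that $\xi(x)$ takes both values on the remaining elements, and keep a smaller of the two parts. After $j\leq\log|\Xi|$ steps a single element $\xi_0$ is left. The chosen vectors are linearly independent, and we let $H$ be their span. Then $\xi_0$ is the only element of $\Xi$ with its restriction to $H$, and by Fourier inversion
\begin{equation}\label{odd}
\sum_{x\in H}f(x)\chi_{\xi_0}(x)=2^j\sum_{\xi:\,\xi|_H=\xi_0|_H}\widehat{f}(\xi)=2^{j-t}b\text{ for some odd integer }b.
\end{equation}
The left hand side is an integer, so $t\leq j\leq\log s$.

Now suppose that $f$ is $\{0,1\}$-valued of degree at most $d$. If $j=1$ we are done. Otherwise, the left hand side of (\ref{odd}) is either the number of ones of $f$ on $H$, or the difference between the numbers of ones of $f$ on two affine subspaces of dimension $j-1$. By Theorem \ref{mce} it is divisible by $2^{\lceil(j-1)/d\rceil-1}$. Hence
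\begin{equation*}
\frac{j-1}{d}-1\leq j-t\leq\log|\Xi|-t\leq\log M,
\end{equation*}
and so $t\leq j\leq1+d\log2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may suppose that $f\not\equiv0$. Let $t$ be as in Lemma \ref{denom}, and apply Theorem \ref{gran} with $\max\{t,1\}$ in place of $t$. This quantity is at most $1+\log s$ in case (i), and at most $1+d\log2M$ in case (ii), which gives the two bounds.
\end{proof}

\end{document}
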